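\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ord}{\upsilon}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title[Exponents of sums of consecutive like powers]{On the exponents of powers\\ that are sums of consecutive like powers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Exponential equation, Sch\"affer's conjecture, Bernoulli polynomial, determinant method}
\subjclass[2020]{Primary 11D61, Secondary 11B68, 11D45}

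\begin{abstract}
Sch\"affer conjectured that, with known exceptions, the equation
\[
1^k+2^k+\cdots+d^k=y^n, \qquad d,~n \ge 2,
\]
has no solutions. We show that for each large $k$, and all but $2k^{0.99}$ exponents $n$, any solution has both $d$ and $d+1$ larger than the $k^{0.01}$-th powers of their radicals. Thus for almost all pairs $(k,n)$ there is no solution with $d$ squarefree, and the $abc$ conjecture, with any fixed exponent, implies Sch\"affer's conjecture for almost all pairs $(k,n)$. We prove similar results for other arithmetic progressions.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Lucas asked which of the sums $1^2+2^2+\cdots+d^2$ are squares, and Watson \cite{Watson} showed that the only cases are $d=1$ and $d=24$. In 1956 Sch\"affer \cite{Schaffer} studied the general equation
\begin{equation}\label{eqn:Schaffer}
1^k+2^k+\cdots+d^k=y^n, \qquad d,~y,~n \ge 2.
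\end{equation}
It has infinitely many solutions when $(k,n)$ is $(1,2)$, $(3,2)$, $(3,4)$ or $(5,2)$. He conjectured that the only other solution is the one with $k=n=2$ and $d=24$.

The conjecture is known for $k \le 11$ by work of Bennett, Gy\H{o}ry and Pint\'er \cite{BGP}, and Chen, Choi and Houle \cite{CCH} have recently established it for even $k \le 42$. It is also known for $n=2$ and even $k \le 58$ \cite{JPW}, and for even $n>4$ and odd $k<170$ \cite{Pinter07}. For general $k$, Gy\H{o}ry, Tijdeman and Voorhoeve \cite{GTV} gave effective finiteness results, and Pint\'er \cite{Pinter97} showed that $n \ll k \log 2k$. Together these results settle a set of pairs $(k,n)$ of density $0$. In another direction, Hajdu \cite{Hajdu} treated certain congruence classes of $d$, and B\'erczes, Hajdu, Miyazaki and Pink \cite{BHMP} dealt with $d<25$. See \cite{Survey} for a survey.

\medskip

Patel and Siksek \cite{PS} took a statistical approach to the wider equation
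\begin{equation}\label{eqn:main}
a^k+(a+r)^k+\cdots+(a+(d-1)r)^k=y^n, \qquad d,~y,~n \ge 2.
\end{equation}
They showed that if $r \ne 0$ and an even $k$ are fixed, then for almost all $d$ there is no solution; a twisted version is given in \cite{GPPS}. We fix the progression instead, and ask what happens for almost all exponents, of either parity. Write $\rad(m)$ for the product of the primes dividing $m$. We prove the following.

\begin{thm}\label{thm:main}
Let $a$, $r$ be positive integers, and let $k$ be sufficiently large in terms of $a$ and $r$. There is a set $\cE_k$ of at most $2k^{0.99}$ integers such that every solution $(d,y,n)$ to \eqref{eqn:main} with $n \notin \cE_k$ satisfies
\begin{equation}\label{eqn:powerful}
m>\rad(m)^{k^{0.01}}
\end{equation}
for each of the following integers $m$:
\begin{enumerate}
\item[(i)] $m=d$;
\item[(ii)] $m=d+1$, if $a=r=1$;
\item[(iii)] $m=2a+(d-1)r$, if $k$ is odd.
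\end{enumerate}
\end{thm}

No restriction is placed on the size of $d$. Summing over $k$ gives an unconditional density statement.

\begin{cor}
Fix positive integers $a$, $r$, $h$. For all but $O(K^{1.99})$ of the pairs $(k,n)$ with $2 \le k,n \le K$, equation \eqref{eqn:main} has no solution with $d \le \rad(d)^h$, and in particular none with $d$ squarefree.
\end{cor}

For equation \eqref{eqn:Schaffer}, the only solutions left open when $n \notin \cE_k$ would make $1+d=d+1$ an $abc$ triple of quality at least $k^{0.01}/2$. A weak form of the $abc$ conjecture therefore suffices to remove them.

\begin{thm}\label{thm:abc}
Suppose there are constants $\kappa$ and $R$ such that
\begin{equation}\label{eqn:abc}
C \le \kappa \cdot \rad(ABC)^R
\end{equation}
for all coprime positive integers $A$, $B$, $C$ with $A+B=C$.
\begin{enumerate}
\item[(i)] For each sufficiently large $k$, equation \eqref{eqn:Schaffer} is soluble for at most $2k^{0.99}$ exponents $n$. Hence Sch\"affer's conjecture holds for all but $O(K^{1.99})$ of the pairs $(k,n)$ with $2 \le k,n \le K$.
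\item[(ii)] Let $a$, $r$ be positive integers with $r \ne 2a$. For each sufficiently large odd $k$, equation \eqref{eqn:main} is soluble for at most $2k^{0.99}$ exponents $n$.
\end{enumerate}
\end{thm}

The saving is a power of $K$, so the conclusion ``for almost all pairs'' remains true if $n$ is restricted to primes. We stress that Theorem~\ref{thm:main} is unconditional, but that we have not been able to dispense with \eqref{eqn:abc} in Theorem~\ref{thm:abc}. We make no use of any claimed proof of \eqref{eqn:abc}.

\section{Some properties of power sums}\label{sec:sums}

Throughout, $a$ and $r$ are fixed positive integers and $k$ is sufficiently large. Implied constants depend at most on $a$ and $r$. We write $\ord_p$ for the valuation on $\overline{\Q}_p$ with $\ord_p(p)=1$.

Let $B_k$ be the $k$-th Bernoulli polynomial. We need the classical identities
\[
B_{k+1}(X+1)-B_{k+1}(X)=(k+1)X^k, \qquad B_{k+1}^\prime=(k+1)B_k,
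\]
the symmetry $B_k(1-X)=(-1)^kB_k(X)$, and the following result from \cite{Brillhart} and \cite{Dilcher}.

\begin{thm}[Brillhart and Dilcher]\label{thm:BD}
No Bernoulli polynomial has a repeated root.
\end{thm}

The left-hand side of \eqref{eqn:main} is $S(d)$, where
\[
S(X)=\frac{r^k}{k+1}\left(B_{k+1}\left(X+\frac{a}{r}\right)-B_{k+1}\left(\frac{a}{r}\right)\right).
\]
In the three cases of Theorem~\ref{thm:main} we have $m=bd+c$, where $(b,c)$ is respectively $(1,0)$, $(1,1)$ and $(r,2a-r)$. In each case $b \mid r$ and $m \ge d$, and the identities above give $S(-c/b)=0$. We fix one of these cases, and $m$ will always denote $bd+c$.

\begin{lem}\label{lem:f}
There are a positive integer $C$, an exponent $e \in \{1,2\}$ and a polynomial $f \in \Z[X]$ such that $C \cdot S(d)=m^ef(m)$ for all $d$, with $f(0) \ne 0$ and $\log|f(0)| \ll k \log k$.
\end{lem}
\begin{proof}
By Newton's interpolation formula, $S(X)=\sum_{j=0}^k \delta_j \binom{X}{j+1}$, where $\delta_j \in \Z$ is the $j$-th forward difference of $i \mapsto (a+ir)^k$ at $0$. Thus $|\delta_j| \le 2^k(a+kr)^k$. Let $C=(k+1)!\,b^{k+1}$. Then $C \cdot S((X-c)/b)$ has integer coefficients of size $\exp(O(k\log k))$, and it vanishes at $X=0$. As $S^\prime(X)=r^kB_k(X+a/r)$, Theorem~\ref{thm:BD} shows that the order of vanishing $e$ is at most $2$. Dividing by $X^e$ gives $f$.
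\end{proof}

Call a prime $p$ \textbf{good} if $p \nmid r$ and $(p-1) \nmid k$. By the divisor bound, the product of the primes that are not good is at most $\exp(k^{o(1)})$. The next lemma is a variant of the congruence underlying \cite{PS}.

\begin{lem}\label{lem:good}
Let $p$ be a good prime and $d$, $d^\prime$ positive integers.
\begin{enumerate}
\item[(i)] If $d \equiv d^\prime \pmod{p}$ then $S(d) \equiv S(d^\prime) \pmod{p}$.
\item[(ii)] If $p \mid m$ then $p \mid S(d)$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $S(d+p)-S(d) \equiv \sum_{i=0}^{p-1} i^k \equiv 0 \pmod{p}$, which gives (i). For (ii), choose positive integers $d_j \equiv d \pmod{p}$ converging to $-c/b$ in $\Z_p$. Then $S(d_j)$ converges to $0$, and $S(d_j) \equiv S(d) \pmod{p}$ by (i).
\end{proof}

\begin{lem}\label{lem:divisor}
If $2 \le d \le \exp(k^2)$, then $S(d)$ is an $n$-th power for at most $k^{o(1)}$ values of $n$.
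\end{lem}
\begin{proof}
Every such $n$ divides the exponent of a fixed prime factor of $S(d)$. This exponent is $O(k^3)$, so the divisor bound applies.
\end{proof}

\medskip

\noindent \textbf{Remark.} For equation \eqref{eqn:Schaffer} with $k$ even and $m=d$, we have $f(0)=C \cdot B_k(0)$. The unknown prime factors of Bernoulli numerators are the main obstacle to treating all $k$ at once; for small $k$ they are handled one by one in \cite{BGP} and \cite{CCH}. A squarefree $d$ composed of such primes could make $S(d)$ divisible by $d^n$, through cancellation in $f(d)$. The inequality \eqref{eqn:abc} for $1+d=d+1$ says nothing about this possibility.

\section{Two counting results}\label{sec:counting}

We treat separately the solutions for which $m$ has a large radical, and those for which $d$ is small.

\begin{prop}\label{prop:large}
There are $O(k^{0.979}\log^4 k)$ integers $d \ge 2$ such that $S(d)$ is an $n$-th power for some $n \ge k^{0.99}$ and
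\[
\rad(m) \ge \exp(k^{0.021}), \qquad m \le \rad(m)^{k^{0.01}}.
\]
All of them satisfy $d \le \exp(k^2)$.
\end{prop}

\begin{prop}\label{prop:small}
There are $O(k^{0.97})$ exponents $n \ge k^{0.99}$ for which \eqref{eqn:main} has a solution with $d \le \exp(k^{0.031})$.
\end{prop}

We prove Proposition~\ref{prop:large} in Section~\ref{sec:padic}. The idea is that each solution lies very close to $p$-adic roots of $f$ at many primes $p$, while the size of $f(0)$ limits the supply of these roots. Proposition~\ref{prop:small} is proved in Sections~\ref{sec:curve} and~\ref{sec:complete}, by treating the exponent $n$ as a coordinate on a transcendental surface. We have not tried to optimise the numerical exponents.

\subsection*{Propositions~\ref{prop:large} and~\ref{prop:small} imply Theorem~\ref{thm:main}}
Consider a solution with $n \ge k^{0.99}$ for which \eqref{eqn:powerful} fails. If $\rad(m) \ge \exp(k^{0.021})$, then Proposition~\ref{prop:large} and Lemma~\ref{lem:divisor} leave $O(k^{0.98})$ possibilities for $n$. Otherwise $d \le m \le \exp(k^{0.031})$, and Proposition~\ref{prop:small} leaves $O(k^{0.97})$ possibilities. We let $\cE_k$ consist of these exponents, for each of the (at most three) choices of $m$, together with the positive integers below $k^{0.99}$. Then $\#\cE_k \le 2k^{0.99}$ for large $k$, as required.

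\subsection*{Theorem~\ref{thm:main} implies Theorem~\ref{thm:abc}}
Consider a solution with $n \notin \cE_k$. In part (i) let $m=d+1$, and in part (ii) let $m=2a+(d-1)r$. In both cases $m=bd+c$ with $c \ne 0$. We apply \eqref{eqn:abc} to this relation, after dividing by $\gcd(bd,c)$ and rearranging if $c<0$. Since \eqref{eqn:powerful} holds for both $d$ and $m$, we obtain
\[
d \ll \kappa\left(b|c|\rad(d)\rad(m)\right)^R \le \kappa\,(b|c|)^R\,(dm)^{R/k^{0.01}}.
\]
As $m \ll d$, this bounds $d$ in terms of $a$, $r$, $\kappa$, $R$ once $k^{0.01} \ge 4R$. But \eqref{eqn:powerful} also gives $d>2^{k^{0.01}}$, which is a contradiction for large $k$.

\section{The $p$-adic roots of power sums}\label{sec:padic}

Write $n_0=k^{0.99}$. In this section $t$ runs over the powers $1,2,4,\dotsc$ of $2$ not exceeding $k$, and $J \ll \log k$ is their number. For a prime $p$, let $\cR_p$ be the multiset of roots $\alpha \in \overline{\Q}_p$ of $f$ with $\ord_p(\alpha) \ge 1$.

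We call the residue class of an integer $x$ modulo $p^t$ \textbf{rich} if $\ord_p(x-\alpha) \ge t$ for at least $n_0/(8tJ)$ elements $\alpha \in \cR_p$. A rich class consists of multiples of $p$, and we assign it the \textbf{weight} $\log p$. Let $W_t$ be the total weight of the rich classes modulo $p^t$, as $p$ varies over all primes.

\begin{lem}\label{lem:supply}
We have $W_t \le \min\left(1,8tJ/n_0\right) \cdot \log|f(0)|$.
\end{lem}
\begin{proof}
Over $\overline{\Q}_p$ we may write
\begin{equation}\label{eqn:factor}
f(X)=\gamma\prod_{\ord_p(\alpha) \ge 0}(X-\alpha)\prod_{\ord_p(\alpha)<0}\left(1-\frac{X}{\alpha}\right),
\end{equation}
and $\ord_p(\gamma) \ge 0$ by Gauss's lemma. Setting $X=0$ gives $\#\cR_p \le \ord_p(f(0))$. Each rich class modulo $p^t$ accounts for at least $\max(1,n_0/(8tJ))$ elements of $\cR_p$, and no element is accounted for by two classes. The lemma follows on summing over $p$.
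\end{proof}

\begin{lem}\label{lem:rich}
Suppose $S(d)$ is an $n$-th power with $n \ge n_0$. Let $p \mid m$ be a good prime such that $\ord_p(m) \le n_0/4$ and $\ord_p(f(0)) \le n_0/4$. Then $m$ lies in a rich class modulo $p^t$ for some $t$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:good} we have $p \mid S(d)$, and so $\ord_p(S(d)) \ge n_0$. Lemma~\ref{lem:f} now gives $\ord_p(f(m)) \ge n_0/2$. As $p \mid m$, the factors in \eqref{eqn:factor} with $\alpha \notin \cR_p$ have the same valuation at $X=m$ as at $X=0$. Therefore
\[
\sum_{\alpha \in \cR_p}\ord_p(m-\alpha) \ge \ord_p(f(m))-\ord_p(f(0)) \ge \frac{n_0}{4},
\]
and every term of the sum is at least $1$. If some term is at least $k$, take the largest $t$; then $n_0/(8tJ) \le 1$ and the class of $m$ is rich. Otherwise each term is less than twice the largest $t$ not exceeding it. Thus
\[
\frac{n_0}{4} \le \sum_t 2t \cdot \#\{\alpha \in \cR_p \; : \; \ord_p(m-\alpha) \ge t\},
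\]
and one of the $J$ summands is at least $n_0/(4J)$.
\end{proof}

\subsection*{Proof of Proposition~\ref{prop:large}}
The argument is in the spirit of Gallagher's larger sieve \cite{Gallagher}. Let $L \ge k^{0.021}$, and consider those $d$ in the proposition for which $L \le \log\rad(m)<2L$. They satisfy $\log m \le 2k^{0.01}L$.

We first bound $\sum \log p$ over the primes $p \mid m$ to which Lemma~\ref{lem:rich} does not apply. The primes that are not good contribute $k^{o(1)}$. Those with $\ord_p(m)>n_0/4$ contribute at most $8k^{0.01}L/n_0$. Those with $\ord_p(f(0))>n_0/4$ contribute at most $4\log|f(0)|/n_0 \ll k^{0.01}\log k$. The total is less than $L/2$. Hence there is some $t$ for which the rich classes modulo $p^t$ containing $m$ have total weight at least $L/(2J)$.

Fix $t$, and let $Y$ be the number of $d$ with this property. For a rich class $\rho$ modulo $p^t$, write $w(\rho)$ for its weight, and $\nu(\rho)$ for the number of the $Y$ corresponding values of $m$ that lie in it. Then
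\[
\frac{YL}{2J} \le \sum_\rho w(\rho)\nu(\rho) \le 2YL.
\]
If $m \ne m^\prime$ lie in the same class modulo $p^t$ then $p^t \mid (m-m^\prime)$. So the classes containing both have total weight at most $2k^{0.01}L/t$, and
\[
\sum_\rho w(\rho)\nu(\rho)^2 \le 2YL+\frac{2Y^2k^{0.01}L}{t}.
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:supply},
\[
\frac{Y^2L^2}{4J^2} \le W_t\sum_\rho w(\rho)\nu(\rho)^2 \le 2YL\log|f(0)|+\frac{16Y^2k^{0.01}LJ\log|f(0)|}{n_0}.
\]
The last term is $O(Y^2Lk^{0.02}\log^2k)$. As $L \ge k^{0.021}$, it is at most half of the left-hand side. It follows that $Y \ll k\log^3k/L$.

Summing over $t$, and over $L=2^jk^{0.021}$ with $j \ge 0$, gives the required count. Moreover $Y=0$ unless $L \ll k\log^3k$, in which case $\log d \le \log m \le k^2$. This completes the proof.

\section{Small solutions lie on curves}\label{sec:curve}

Let
\[
\eta=10^{-5}, \qquad \lambda=k^{0.042},
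\]
and associate to $d$ the number $z=d-1+a/r$, so that $rz$ is the last term of the progression. Fix real numbers $N \ge k^{0.99}$ and $Z \ge 100a$. Let $\Sigma \subset \Z^3$ be a non-empty set of solutions $\xi=(n,d,y)$ to \eqref{eqn:main} satisfying
\begin{equation}\label{eqn:box}
N \le n \le (1+\eta)N, \qquad Z \le z \le (1+\eta)Z, \qquad d \le \exp(k^{0.031}).
\end{equation}
As $y \ge 2$ and $S(d) \le (rz)^{k+1}$, we have
\begin{equation}\label{eqn:N}
N\log 2 \le 3k\log(rZ) \ll k^{1.031}.
\end{equation}

\begin{prop}\label{prop:classes}
For every prime $p$, the image of $\Sigma$ in $\F_p^3$ has $O(p\lambda^5\log^2\lambda)$ elements.
\end{prop}

We shall show that $\Sigma$ lies on a union of algebraic curves of small total degree. We use the determinant method of Bombieri and Pila \cite{BP}, as applied to transcendental sets by Pila and Wilkie \cite{PW}. As in the work of Binyamini and Novikov \cite{BN}, we want bounds polynomial in the logarithmic height. We also need uniformity in $k$, so we give a direct proof.

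\subsection*{An analytic surface}

\begin{lem}\label{lem:Phi}
There is a function $\Phi$, holomorphic on the disc $|z-Z| \le Z/100$ and real for real $z$, such that
\[
\frac{k}{2}\log(rZ) \le \re\Phi(z) \le |\Phi(z)| \le 2k\log(rZ)
\]
on this disc, and $S(d)=e^{\Phi(z)}\left(1+O(0.6^k)\right)$ whenever $Z \le z=d-1+a/r \le (1+\eta)Z$.
\end{lem}
\begin{proof}
Let
\[
H(z)=\sum_{0 \le l \le Z/2}\left(1-\frac{l}{z}\right)^k,
\]
so that $1 \le H(Z) \le Z$. Suppose $|z-Z| \le Z/10$ and $0 \le l \le Z/2$. Then $\re(1/z) \ge 1/(1.1Z)$ and $|z| \ge 0.9Z$, which gives $|1-l/z|^2 \le 1-l/Z \le e^{-l/Z}$. Also $1-l/Z \ge e^{-2l/Z}$. Grouping the terms in fours, we get
\[
|H(z)| \le \sum_{0 \le l \le Z/2}e^{-kl/(2Z)} \le 4\sum_{0 \le j \le Z/8}e^{-2kj/Z} \le 4H(Z).
\]
By Schwarz's lemma, $|H(z)-H(Z)| \le H(Z)/2$ for $|z-Z| \le Z/100$. We may therefore set $\Phi(z)=k\log(rz)+\log H(z)$, with principal logarithms, and the stated bounds follow.

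For $z=d-1+a/r$ in the given range we have $d-1 \ge Z/2$ and
\[
S(d)=(rz)^k\sum_{l=0}^{d-1}\left(1-\frac{l}{z}\right)^k.
\]
Let $l_0=\lfloor Z/2\rfloor+1$. For $l \ge l_0$, the ratio of the term with index $l$ to the term with index $l-l_0$ is at most $(1-l_0/z)^k \le 0.6^k$. So the terms omitted from $H(z)$ contribute at most $0.6^kS(d)$.
\end{proof}

On the closed bidisc $\Omega$ given by $|\nu-N| \le N/100$ and $|z-Z| \le Z/100$, define
\[
\varphi(\nu,z)=\left(\nu,\; z+1-\frac{a}{r},\; e^{\Phi(z)/\nu}\right).
\]
Lemma~\ref{lem:Phi} and \eqref{eqn:N} give
\begin{equation}\label{eqn:mu}
\frac{1}{10} \le \left|\frac{\Phi(z)}{N}\right| \ll k^{0.041}.
\end{equation}
Hence the coordinates of $\varphi$, and those of the points of $\Sigma$, are at most $e^\lambda$ in absolute value. A point $\xi=(n,d,y) \in \Sigma$ agrees with $\varphi(n,z)$ in the first two coordinates, and up to a factor $1+O(0.6^k)$ in the third. So if $P \in \C[U,V,W]$ has degree at most $D$, where $D \ge 1$, and coefficients of absolute value at most $1$, then
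\begin{equation}\label{eqn:approx}
\sup_\Omega|P\circ\varphi| \le e^{2\lambda D}, \qquad |P(\xi)-P(\varphi(n,z))| \le e^{2\lambda D}\,0.6^k.
\end{equation}

By a \textbf{centre} we mean a point $(\nu_0,z_0) \in \C^2$ with $|\nu_0-N| \le 2\eta N$ and $|z_0-Z| \le \eta Z$. The next lemma is a quantitative form of the transcendence of our surface. Its proof is a standard argument for exponential polynomials; compare \cite{Tijdeman}.

\begin{lem}\label{lem:lower}
Let $Q \in \C[U,V,W]$ have degree $\ell$, where $1 \le \ell \le \lambda^3$, and suppose that its largest coefficient has absolute value $1$. Then there is a centre at which
\[
|Q(\varphi(\nu_0,z_0))| \ge \lambda^{-O(\ell^2)}.
\]
\end{lem}
\begin{proof}
Write $Q=\sum q_{ij}(V)U^iW^j$, and choose one of the $q_{ij}$ having a coefficient of absolute value $1$. Expand $q_{ij}(z+1-a/r)$ in powers of $z-Z$. By Cauchy's estimates, the coefficients of $q_{ij}$ are at most $(\ell+1)(3/\eta)^\ell$ times the maximum of this function on $|z-Z|=\eta Z$. So there is a point $z_0$ on this circle with $|q_{ij}(z_0+1-a/r)| \ge e^{-O(\ell)}$.

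Let $\mu=\Phi(z_0)/N$. Then $\re\mu>0$, and $1/10 \le |\mu| \le \lambda$ by \eqref{eqn:mu}. Put
\[
G(w)=(1+w)^\ell\,Q\left(\varphi\left(\frac{N}{1+w},z_0\right)\right)=\sum_{0 \le i,j \le \ell}\gamma_{ij}w^ie^{j\mu w}.
\]
The polynomial multiplying $e^{j\mu w}$ is
\[
e^{j\mu}\sum_i q_{ij}(z_0+1-a/r)\,N^i(1+w)^{\ell-i}.
\]
Since $|e^{j\mu}N^i| \ge 1$, it follows that $\max|\gamma_{ij}| \ge e^{-O(\ell)}$.

Let $\Gamma$ be the maximum of $|G|$ on $|w|=\eta$, so that $|G^{(h)}(0)| \le h!\,\eta^{-h}\Gamma$. The rational function
\[
\Psi(\zeta)=\sum_{i,j}\frac{i!\,\gamma_{ij}}{(\zeta-j\mu)^{i+1}}
\]
has the expansion $\sum_{h \ge 0}G^{(h)}(0)\zeta^{-h-1}$ at infinity. Let $\Pi(\zeta)=\prod_{j=0}^\ell(\zeta-j\mu)^{\ell+1}$. Then $\Pi\Psi$ is a polynomial, and its coefficients involve only the $G^{(h)}(0)$ with $h<(\ell+1)^2$. On each circle $|\zeta-j\mu|=1/20$ we therefore have
\[
|\Pi(\zeta)\Psi(\zeta)| \le \lambda^{O(\ell^2)}\Gamma, \qquad |\Pi(\zeta)| \ge 20^{-(\ell+1)^2}.
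\]
The number $i!\,\gamma_{ij}$ is the residue of $(\zeta-j\mu)^i\Psi(\zeta)$ at $j\mu$, so $|\gamma_{ij}| \le \lambda^{O(\ell^2)}\Gamma$. Thus $\Gamma \ge \lambda^{-O(\ell^2)}$. We take $\nu_0=N/(1+w)$, where $|w|=\eta$ and $|G(w)|=\Gamma$.
\end{proof}

\subsection*{A little linear algebra}
Given a centre, we introduce coordinates $(s,t)$ by
\[
\nu=\nu_0+\frac{sN}{200}, \qquad z=z_0+\frac{tZ}{200}.
\]
The closed unit bidisc in $(s,t)$ is contained in $\Omega$. For $\xi \in \Sigma$, the point $(n,z)$ has coordinates $(s_\xi,t_\xi)$ with $|s_\xi|,|t_\xi| \le 1/100$.

Let $D$ be an integer with $1 \le D \le \lambda^4$, and put
\[
T=\lceil 12\lambda D\rceil, \qquad M=T(T+1)/2.
\]
Then $T \le k/10$, so $0.6^k \le e^{-5T}$. Let $\cP$ be the space of polynomials in $s$, $t$ of degree less than $T$. We identify it with $\C^M$ via the coefficients, and give it the Euclidean norm. For $\xi \in \Sigma$ let
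\[
v_\xi=(s_\xi^i\,t_\xi^j)_{i+j<T} \in \C^M.
\]
Then $\|v_\xi\| \le 2$, and $g(s_\xi,t_\xi)=g\cdot v_\xi$ for $g \in \cP$, where the dot denotes the standard bilinear form.

We use two elementary facts. First, if a function is holomorphic and bounded by $B$ on the closed unit bidisc, then its sequence of Taylor coefficients has Euclidean norm at most $B$, and multiplication by it has norm at most $B$ on such sequences. This is Parseval's identity. Secondly, if the coefficients of a power series are bounded by $B$, then its terms of degree at least $T$ contribute at most $Be^{-3T}$ at $(s_\xi,t_\xi)$.

\begin{lem}\label{lem:rank}
Let $\Sigma^\prime \subseteq \Sigma$. Suppose that, for some centre, all the $v_\xi$ with $\xi \in \Sigma^\prime$ lie within distance $e^{-T/2}$ of a single subspace of $\C^M$ of dimension $\rho$. Then the polynomials vanishing on $\Sigma^\prime$ have codimension at most $2\rho$ in the space of polynomials in $\Q[U,V,W]$ of degree at most $D$.
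\end{lem}
\begin{proof}
Let $A=(P(\xi))$ be the integer matrix whose rows are indexed by $\xi \in \Sigma^\prime$, and whose columns are indexed by the monomials $P$ of degree at most $D$. We must show that $A$ has rank at most $2\rho$. Its entries, and the number of its columns, are at most $e^{\lambda D}$.

Let $g_P \in \cP$ be the truncated Taylor series of $P\circ\varphi$, so that $\|g_P\| \le e^{\lambda D}$. Let $v_\xi^\prime$ be the orthogonal projection of $v_\xi$ to the given subspace. The matrix $A^\prime=(g_P\cdot v_\xi^\prime)$ has rank at most $\rho$. By \eqref{eqn:approx}, the entries of $A-A^\prime$ are bounded by
\[
e^{2\lambda D}\,0.6^k+e^{\lambda D-3T}+e^{\lambda D-T/2} \le e^{2\lambda D-T/2}.
\]
Consider a square submatrix of $A$ of size $2\rho+1$. All its singular values are at most $e^{2\lambda D}$. Comparison with $A^\prime$ shows that all but $\rho$ of them are at most $e^{3\lambda D-T/2} \le e^{-3\lambda D}$. Its determinant is thus an integer of absolute value less than $1$, and so is zero.
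\end{proof}

\subsection*{Proof of Proposition~\ref{prop:classes}}
We first apply Lemma~\ref{lem:rank} with $D=D_0=\lceil 2100\lambda^2\rceil$, any centre, and the subspace $\C^M$ itself. Since
\[
2M \le 2(13\lambda D_0)^2<\frac{D_0^3}{6},
\]
there is a non-zero $P_0 \in \Q[U,V,W]$ of degree at most $D_0$ vanishing on $\Sigma$.

Let $Q$ be an irreducible factor of $P_0$ over $\Q$, of degree $\ell$, scaled so that its largest coefficient has absolute value $1$. Let $\Sigma_Q$ be the set of $\xi \in \Sigma$ with $Q(\xi)=0$. We shall find a second polynomial vanishing on $\Sigma_Q$. Take $D=D_1=\lceil\lambda^3\log^2\lambda\rceil$, with the corresponding $T$ and $M$, and take the centre supplied by Lemma~\ref{lem:lower}. Regard $F=Q\circ\varphi$ as a function of $(s,t)$. Let $\cM\colon\cP\rightarrow\cP$ be multiplication by $F$, followed by deletion of the terms of degree at least $T$.

The operator $\cM$ has norm at most $e^{2\lambda\ell}$. It is triangular when the monomials are ordered by degree, so
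\[
|\det\cM|=|F(0,0)|^M \ge \lambda^{-O(\ell^2M)}.
\]
Let $\rho$ be the number of singular values of $\cM$ that are less than $e^{-T/2}$. Then $|\det\cM| \le e^{2\lambda\ell M-\rho T/2}$. As $\ell \ll \lambda^2$, we deduce that
\begin{equation}\label{eqn:rho}
\rho \ll T(\lambda\ell+\ell^2\log\lambda) \ll \ell D_1\lambda^3\log\lambda.
\end{equation}

Now let $\xi \in \Sigma_Q$. By \eqref{eqn:approx} we have $|F(s_\xi,t_\xi)| \le e^{2\lambda\ell}\,0.6^k$. If $g \in \cP$ has norm $1$, then the Taylor coefficients of $Fg$ are at most $e^{2\lambda\ell}$, and so
\[
|(\cM g)\cdot v_\xi| \le |F(s_\xi,t_\xi)\,g(s_\xi,t_\xi)|+e^{2\lambda\ell-3T} \le e^{-T}.
\]
In other words, the transpose $\cM^{\top}$ satisfies $\|\cM^{\top}v_\xi\| \le e^{-T}$. It has the same singular values as $\cM$. Hence $v_\xi$ lies within $e^{-T/2}$ of the span of the $\rho$ right singular vectors of $\cM^{\top}$ whose singular values are less than $e^{-T/2}$.

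By Lemma~\ref{lem:rank}, the polynomials of degree at most $D_1$ vanishing on $\Sigma_Q$ have codimension at most $2\rho$. The multiples of $Q$ have codimension
\[
\binom{D_1+3}{3}-\binom{D_1-\ell+3}{3} \ge \frac{\ell D_1^2}{8},
\]
which exceeds $2\rho$ by \eqref{eqn:rho}. So there is a polynomial $P_1$ of degree at most $D_1$ that vanishes on $\Sigma_Q$ and is not divisible by $Q$.

We may suppose that $\Sigma_Q$ is non-empty, so that $P_1$ has degree $\ell_1 \ge 1$. The homogenisations of $Q$ and $P_1$ are coprime forms in four variables. The quotient by them therefore has Hilbert series
\[
\frac{(1-X^\ell)(1-X^{\ell_1})}{(1-X)^4},
\]
in which the coefficient of $X^{3p}$ is at most $\ell D_1(3p+1)$. This bounds the rank over $\Q$ of the integer matrix of values on $\Sigma_Q$ of the monomials of degree at most $3p$. It therefore also bounds the rank of this matrix modulo $p$. But these monomials span all functions $\F_p^3\rightarrow\F_p$, so the latter rank is the size of the image of $\Sigma_Q$ in $\F_p^3$. Summing over the irreducible factors $Q$ gives the bound $D_0D_1(3p+1)$, and completes the proof.

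\section{Completing the proof of Theorem~\ref{thm:main}}\label{sec:complete}

It remains to prove Proposition~\ref{prop:small}. So far we have only used congruences on $n$ modulo $p$. The equation also constrains $n$ modulo the order of $y$ in $\F_p^*$, and we now combine the two.

\subsection*{Proof of Proposition~\ref{prop:small}}
For each exponent $n$ counted by the proposition, choose one solution $(n,d,y)$ with $d \le \exp(k^{0.031})$. By Lemma~\ref{lem:divisor}, those with $z<100a$ account for $k^{o(1)}$ exponents. The others satisfy $n \ll k^{1.031}$, and can be divided into $O(k^{0.031}\log k)$ sets $\Sigma$ as in \eqref{eqn:box}. Fix one such $\Sigma$.

There are $\gg k^{2/3}/\log k$ good primes between $k^{2/3}$ and $2k^{2/3}$. For $(n,d,y) \in \Sigma$ we have $2 \le y \le e^\lambda$, so the positive integer
\[
y\prod_{1 \le j \le k^{0.31}}(y^j-1)
\]
has $O(\lambda k^{0.62})=O(k^{0.662})$ prime factors. By averaging, one of our good primes $p$ has the following property: for at least half of the points of $\Sigma$, we have $p \nmid y$ and the order of $y$ modulo $p$ exceeds $k^{0.31}$.

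Suppose two of these points, $(n,d,y)$ and $(n^\prime,d^\prime,y^\prime)$, are congruent modulo $p$. By Lemma~\ref{lem:good},
\[
y^n=S(d) \equiv S(d^\prime)=(y^\prime)^{n^\prime} \equiv y^{n^\prime} \pmod{p}.
\]
Thus $n-n^\prime$ is divisible by the order of $y$ modulo $p$, as well as by $p$. These two numbers are coprime, and distinct points of $\Sigma$ have distinct exponents. So each class modulo $p$ contains $O(k^{1.031}/(pk^{0.31}))$ of the points under consideration. By Proposition~\ref{prop:classes},
\[
\#\Sigma \ll p\lambda^5\log^2\lambda\cdot\frac{k^{1.031}}{pk^{0.31}} \ll k^{0.931}\log^2k.
\]
Summing over the sets $\Sigma$ gives $O(k^{0.962}\log^3k)$ exponents in all. This proves Proposition~\ref{prop:small}, and with it Theorems~\ref{thm:main} and~\ref{thm:abc}.

\end{document}
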